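\documentclass[reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}
\newtheorem*{cor}{Corollary}
\newtheorem{lem}{Lemma}

\newcommand{\dv}{\operatorname{div}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\prf}{\medskip\noindent{\bf Proof.} }
\newcommand{\fin}{\hfill$\diamondsuit$\medskip}

\begin{document}

\title[Conformal eigenvalues and integral Ricci curvature]{On the conformal eigenvalues of the Laplacian and the critical norm of the Ricci curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(M,g)$ be a closed Riemannian manifold of dimension $n\geq 4$. We prove that every metric of volume $1$ conformal to $g$ satisfies $\lambda_k\leq C_n k^{2/n}(1+\|\Ric_g^-\|_{L^{n/2}})$, where $C_n$ depends only on $n$. This extends the inequalities of Yang--Yau and Korevaar for surfaces, the genus being replaced by a scale invariant integral of the curvature. The exponent $\frac n2$ cannot be lowered. In dimension $4$, it follows that the conformal spectrum is bounded in terms of the Yamabe constant and the total $Q$-curvature. We also prove that in any conformal class the first conformal eigenvalue controls all the others.
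\end{abstract}

\maketitle

Let $(M,g)$ be a closed connected Riemannian manifold of dimension $n$. We write $\Delta=\dv\nabla$ and denote by $0=\lambda_0<\lambda_1\leq\lambda_2\leq\cdots$ the eigenvalues of $-\Delta$. The conformal eigenvalues, introduced in \cite{CE}, are
$$\Lambda_k(M,[g])=\sup_{\tilde g\in[g]}\lambda_k(M,\tilde g)\Vol_{\tilde g}(M)^{\frac2n}.$$
Petrides \cite{Pet1} showed that $\Lambda_1$ is minimal only for the conformal class of the round sphere. We study the opposite question: which geometric quantity must be large when $\Lambda_1$ is large?

For surfaces it is the genus $\gamma$. Yang and Yau \cite{YY} proved that $\Lambda_1\leq 8\pi(\gamma+1)$ in the orientable case, and Korevaar \cite{Kor} that $\Lambda_k\leq Ck(\gamma+1)$. For $n\geq3$, no topological bound exists \cite{CD}, and two kinds of estimates are known. The first uses the conformal volume \cite{LY1,EI1,Kok}, which is defined by immersions into spheres and is rarely computable. The second requires a \emph{pointwise} lower bound on the Ricci curvature of one metric of the class \cite{Kor,GNY,Has}. Its best form, due to Hassannezhad \cite{Has}, is
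\begin{equation}\label{has}
\Lambda_k(M,[g])\leq C_n\left(k^{\frac2n}+\Vol_g(M)^{\frac2n}\right)\quad\text{if }\Ric_g\geq-(n-1)g.
\end{equation}

By the Gauss--Bonnet formula, the genus is an \emph{integral} of the curvature. Let $r_g\geq0$ be the smallest function such that $\Ric_g\geq-r_g\,g$, and consider the conformal invariant
$$\mathcal R(M,[g])=\inf_{\tilde g\in[g]}\int_M r_{\tilde g}^{\frac n2}\,dv_{\tilde g}.$$
For a surface, $\mathcal R=2\pi\chi(M)_-$, where $x_\pm=\max(\pm x,0)$. Our main result is that Korevaar's inequality, written in terms of $\mathcal R$, remains true in higher dimensions.

\begin{theo}\label{main}
For every $n\geq4$ there is a constant $C_n$ such that, for every closed connected Riemannian manifold $(M,g)$ of dimension $n$ and every $k\geq1$,
$$\Lambda_k(M,[g])\leq C_n\,k^{\frac2n}\big(1+\mathcal R(M,[g])\big)^{\frac2n}.$$
\end{theo}

There is no assumption on the topology, the diameter, the Sobolev constant or the collapsing of the metric. The known proofs of \eqref{has} rest on the comparison of volumes of balls. Comparison theory extends to bounds on $r_g$ in $L^p$ for $p>\frac n2$ \cite{Gal,PW}, but not to $p=\frac n2$, where even the Euclidean upper bound for the volume of balls fails \cite{Car}.

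In dimension $4$, the bound can be expressed with classical invariants. Let $Y(M,[g])$ be the Yamabe constant, and let
$$\kappa(M,[g])=8\pi^2\chi(M)-\frac14\int_M|W_g|^2dv_g$$
be the total $Q$-curvature, $W_g$ being the Weyl tensor.

\begin{cor}
There is a universal constant $C$ such that, in dimension $4$,
$$\Lambda_k(M,[g])^2\leq C\,k\,\big(1+Y(M,[g])_-^2+\kappa(M,[g])_-\big).$$
In particular, if $M$ is oriented with signature $\tau$, and $g$ is self-dual or anti-self-dual with nonnegative scalar curvature, then $\Lambda_k(M,[g])^2\leq Ck\big(1+(3|\tau|-2\chi)_+\big)$.
\end{cor}

Indeed, let $g$ be a Yamabe minimizer of volume $1$ \cite{Aub,Sch}. The Chern--Gauss--Bonnet formula gives $\int_M|\Ric_g|^2dv_g=\frac13Y^2-2\kappa$, and $Y$ is at most the Yamabe constant of $\mathbb S^4$. In the last case of the corollary, $\kappa=4\pi^2(2\chi-3|\tau|)$.

The estimate of Theorem \ref{main} is optimal in several respects.
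\begin{itemize}
\item The power of $k$ is that of Weyl's law. The power of $\mathcal R$ is attained by congruence covers of a compact arithmetic hyperbolic manifold, on which $\lambda_1$ stays bounded from below \cite{BS}.
\item For $1\leq p<\frac n2$, the infimum of $\int_Mr_{\tilde g}^p\,dv_{\tilde g}$ over the metrics of volume $1$ is zero in every conformal class, as one sees by concentrating the volume in a round bubble. By \cite{CD}, the exponent $\frac n2$ therefore cannot be lowered.
\item The Ricci curvature cannot be replaced by the scalar curvature. Glue $j$ copies of a conformally flat three-holed sphere, with positive scalar curvature and cylindrical ends, along an expander graph, as in \cite{Bus}. The result has $\Lambda_1\geq c\,j^{2/n}$, and $\kappa=-8\pi^2j$ if $n=4$.
\end{itemize}
The hyperbolic and expander examples also show that neither $Y$ nor $\kappa$ can be removed from the corollary. On the other hand, our proof does not cover $n=3$, and it gives the product form of Korevaar rather than the additive form \eqref{has}.

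The passage from $k=1$ to all $k$ is a general fact, which involves no curvature.

\begin{theo}\label{higher}
For every closed connected Riemannian manifold $(M,g)$ of dimension $n\geq2$ and every $k\geq1$,
$$\Lambda_k(M,[g])\leq C_n\,k^{\frac2n}\Lambda_1(M,[g]).$$
\end{theo}

Combined with \cite{LY1,EI1}, this recovers Kokarev's bound by the conformal volume \cite{Kok}.

\medskip We now turn to the proofs. The difficulty in Theorem \ref{main} is that a conformal factor may live on arbitrarily many scales. We first replace the given metric by an almost maximal one, and show by a Bochner formula that it lives essentially on one scale (Lemma \ref{scale}). At this scale, the heat kernel of $g$ provides test functions (Lemma \ref{heat}). Theorem \ref{higher} is proved last.

The link between maximal metrics and $n$-harmonic maps is due to Karpukhin and M\'etras \cite{KM}, and the existence of such metrics is studied in \cite{Pet2,Vin}. We do not use these results. We solve instead a penalized problem, in the spirit of the Ginzburg--Landau approximation of Karpukhin and Stern \cite{KS}, with a penalization chosen to preserve the sign in the Bochner formula. Its Euler--Lagrange equation comes from a separation argument as in \cite{EI2}. Lemma \ref{heat} is an averaged form of the Harnack inequalities of Li--Yau \cite{LY2} and Ni \cite{Ni}; a pointwise analogue of its first estimate, for Ricci flows, is in \cite{Bam}.

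\medskip From now on, integrals, norms and derivatives refer to $g$, and $|\Omega|$ is the volume of a set $\Omega$. We set $r=r_g$ and $K=\int_Mr^{n/2}$.

\begin{lem}\label{scale}
Let $n\geq3$, and let $\tilde g=\xi_0^2g$ satisfy $\lambda_1(\tilde g)=1$ and $\Lambda:=\Vol_{\tilde g}(M)\geq2K$. Then there are smooth functions $\xi>0$ and $\mu\geq0$ such that $V:=\int_M\xi^n\geq\frac\Lambda2$ and
\begin{gather}
\int_M\mu\geq\frac V2,\qquad\int_M\mu^2\xi^{-n}\leq106\,V,\label{mass}\\
\min_{c\in\mathbb R}\int_M(u-c)^2\mu\leq\int_M\xi^{n-2}|\nabla u|^2\quad\text{for all }u\in W^{1,2}(M),\label{poinc}\\
\int_{\{\log\xi\in J\}}\xi^{n-2}|\nabla\log\xi|^2\leq21\,|J|\,V\quad\text{for every bounded interval }J.\label{flux}
\end{gather}
\end{lem}

\prf \emph{Step 1: the penalized problem.} Choose $0<a\leq\min\xi_0$ such that $a^n|M|\leq2^{-n/2}\frac\Lambda2$, and let $b=n^4\max\xi_0^2$. For $s\geq0$ and $0\leq\nu\leq4b$, set
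$$U(s)=a^2+b(1-s)_+^4,\qquad U^*(\nu)=\min_{s\geq0}\big(U(s)+\nu s\big).$$
Let $A\geq U(0)$ be a large number, fixed in Step 3. Let $\phi$ be a smooth function on $(0,\infty)$ such that
$$\phi(q)=q^{\frac{n-2}2}\ \text{ for }q\leq A,\qquad0\leq2q\phi'(q)\leq(n-2)\phi(q),$$
and $\phi$ is equal to a constant $\rho_1$ for large $q$. For $a^{n-2}\leq\rho\leq\rho_1$, set
$$F(q)=\int_0^q\phi,\qquad G(\rho)=\max_{q\geq0}\big(\rho q-F(q)\big).$$
Thus $G(\rho)=\frac{n-2}n\rho^{\frac n{n-2}}$ when $\rho\leq\phi(A)$. By convexity of $U$ and $F$, for $s\geq0$ and $q\geq a^2$,
\begin{equation}\label{legendre}
U^*(\nu)-\nu s\leq U(s),\qquad\rho q-G(\rho)\leq F(q),
\end{equation}
with equality if and only if $\nu=-U'(s)$ and $\rho=\phi(q)$, respectively.

Let $\mathcal K$ be the set of pairs of measurable functions $(\rho,\mu)$ with $a^{n-2}\leq\rho\leq\rho_1$ and $0\leq\mu\leq4b\rho$. It is convex and weakly compact in $L^2\times L^2$. For $(\rho,\mu)\in\mathcal K$, define
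$$\mathcal F(\rho,\mu)=\int_M\Big(\rho\,U^*\Big(\frac\mu\rho\Big)-G(\rho)\Big),\qquad B_{\rho,\mu}(u)=\int_M\big(\rho|\nabla u|^2-\mu u^2\big).$$
The functional $\mathcal F$ is concave and strongly continuous, hence weakly upper semicontinuous. We call a pair \emph{admissible} if the quadratic form $B_{\rho,\mu}$ has index at most $1$ on $W^{1,2}$. Being negative definite on a given plane is a weakly open condition on $\mathcal K$, so admissible pairs form a weakly closed set.

The pair $(\xi_0^{n-2},\xi_0^n)$ is admissible because $\lambda_1(\tilde g)=1$. Considering separately $s\leq1-\frac1n$ and $s\geq1-\frac1n$, we find $U^*(\xi_0^2)\geq(1-\frac1n)\xi_0^2$. Therefore $\mathcal F$ has a maximizer $(\rho,\mu)$ among admissible pairs, and
\begin{equation}\label{value}
\frac\Lambda n\leq\mathcal F(\rho,\mu)\leq F(U(0))\,|M|,
\end{equation}
the upper bound coming from $U^*\leq U(0)$ and \eqref{legendre}. If $\mu$ vanished identically, we would have $\mathcal F(\rho,\mu)\leq\frac2na^n|M|<\frac\Lambda n$. Hence $B_{\rho,\mu}(1)<0$. Since the index is at most $1$, it follows that
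\begin{equation}\label{index}
B_{\rho,\mu}(u)\geq0\quad\text{whenever }\int_Mu\mu=0.
\end{equation}

\smallskip\emph{Step 2: the Euler--Lagrange equation.} Let $E$ be the kernel of $B_{\rho,\mu}$, which has finite dimension, and let $E_+$ be its positive spectral subspace. Suppose that $(\rho',\mu')\in\mathcal K$ and that $B_{\rho',\mu'}$ is positive definite on $E$. For $u_0\in E$ and $u_+\in E_+$, we have in the $W^{1,2}$ norm
$$B_{\rho,\mu}(u_0+u_+)\geq c\|u_+\|^2,\qquad B_{\rho',\mu'}(u_0+u_+)\geq c\|u_0\|^2-C\|u_+\|^2,$$
for some $c,C>0$. So $(1-\varepsilon)(\rho,\mu)+\varepsilon(\rho',\mu')$ is admissible for small $\varepsilon>0$, and concavity gives $\mathcal F(\rho',\mu')\leq\mathcal F(\rho,\mu)$. In other words, the convex set
$$\big\{(B_{\rho',\mu'}|_E,\,y)\ :\ (\rho',\mu')\in\mathcal K,\ y\leq\mathcal F(\rho',\mu')-\mathcal F(\rho,\mu)\big\}$$
does not meet the open cone of pairs made of a positive definite form and a positive number. Separating these two sets, we obtain $\Phi_1,\dots,\Phi_N\in E$ and $\theta\geq0$, not all zero, such that
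$$\sum_iB_{\rho',\mu'}(\Phi_i)+\theta\big(\mathcal F(\rho',\mu')-\mathcal F(\rho,\mu)\big)\leq0\quad\text{on }\mathcal K.$$
The form $B_{\rho,0}$ is positive definite on $E$, because $E$ contains no nonzero constant. Thus $\theta>0$, and we normalize $\theta=1$. Set
$$\Phi=(\Phi_1,\dots,\Phi_N),\quad e=|d\Phi|^2,\quad s=|\Phi|^2,\quad q=e+U(s),\quad\nu=-U'(s).$$
Since $B_{\rho,\mu}$ vanishes on $E$, the pair $(\rho,\mu)$ maximizes $\mathcal F(\rho',\mu')+\int_M(\rho'e-\mu's)$ over the whole of $\mathcal K$. This is a pointwise problem, and \eqref{legendre} solves it:
\begin{equation}\label{EL}
\rho=\phi(q),\qquad\mu=\rho\nu,\qquad\dv(\rho\,d\Phi)=-\rho\nu\Phi,\qquad\mathcal F(\rho,\mu)=\int_MF(q).
\end{equation}
Testing the equation with $(1-|\Phi|^{-1})_+\Phi$ shows that $(|\Phi|-1)_+$ is constant. As $\mu\not\equiv0$, we get $s\leq1$. On this range $U$ is a polynomial.

Each $\Phi_i$ solves a scalar uniformly elliptic equation with bounded right-hand side, so it is H\"older continuous \cite[Chapter 8]{GT}. Hence $\Phi$ solves a system $\dv(\phi(|d\Phi|^2+c)\,d\Phi)=h$, with $c\geq a^2$ H\"older continuous and $h$ bounded. This system is uniformly elliptic, and it depends nonlinearly on $d\Phi$ only through its norm. Weak solutions of such systems are of class $C^{1,\alpha}$ \cite{Uhl,Ham}. By Schauder theory, $\Phi$ is smooth.

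\smallskip\emph{Step 3: removing the truncation.} Let $\Delta_\rho=\rho^{-1}\dv(\rho\nabla\,\cdot\,)$. For a symmetric $2$-tensor $S$, write $S(d\Phi,d\Phi)=\sum_iS(\nabla\Phi_i,\nabla\Phi_i)$. The Bochner formula and \eqref{EL} give
\begin{align*}
\tfrac12\Delta_\rho e&=|\nabla^2\Phi|^2+(\Ric-\nabla^2\log\rho)(d\Phi,d\Phi)-\nu e+\tfrac12U''|\nabla s|^2,\\
\tfrac12\Delta_\rho U(s)&=-\nu e+\nu^2s+\tfrac12U''|\nabla s|^2.
\end{align*}
Using $\nabla q=\nabla e-\nu\nabla s$, we also have
$$\dv\big(d\Phi^*d\Phi\,\nabla\rho\big)=\rho\,\nabla^2\log\rho\,(d\Phi,d\Phi)+\tfrac12\nabla\rho\cdot\nabla q.$$
Set $\mathcal A=\mathrm{Id}+\frac{2\phi'(q)}{\phi(q)}d\Phi^*d\Phi$, so that $\mathrm{Id}\leq\mathcal A\leq(n-1)\mathrm{Id}$. Combining the three identities,
\begin{multline}\label{boch}
\tfrac12\dv\big(\mathcal A\nabla F(q)\big)=\tfrac12\phi'(q)|\nabla q|^2\\
+\rho\Big(|\nabla^2\Phi|^2+\Ric(d\Phi,d\Phi)+U''|\nabla s|^2+\nu^2s-2\nu e\Big).
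\end{multline}
Since $\nu\leq4b$ and $\rho e\leq q\phi(q)\leq\frac n2F(q)$, the right-hand side is at least $-C'F(q)$, where $C'$ does not depend on $A$. Moser's estimate for subsolutions \cite[Chapter 8]{GT} yields $\max F(q)\leq C''\int_MF(q)$, with $C''$ independent of $A$. By \eqref{value} and \eqref{EL}, $\max F(q)$ is bounded independently of $A$. We can therefore fix $A$ so large that $q\leq A$ on $M$.

Set $\xi=\sqrt q$ and $\ell=\log\xi$. Then $\rho=\xi^{n-2}$ and $\frac2nV=\mathcal F(\rho,\mu)\geq\frac\Lambda n$. This proves that $V\geq\frac\Lambda2$, and \eqref{poinc} follows from \eqref{index}.

\smallskip\emph{Step 4: an inequality for $\ell$.} We now have $\frac12\nabla F(q)=\xi^n\nabla\ell$ and $\mathcal A=\mathrm{Id}+(n-2)\xi^{-2}d\Phi^*d\Phi$, so that \eqref{boch} reads
\begin{multline}\label{boch2}
\xi^{4-n}\dv\big(\xi^{n-2}\mathcal A\nabla\ell\big)=|\nabla^2\Phi|^2+(n-4)\xi^2|\nabla\ell|^2-2(n-2)|d\Phi(\nabla\ell)|^2\\
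+U''|\nabla s|^2+\nu^2s-2\nu e+\Ric(d\Phi,d\Phi).
\end{multline}
Let $\Theta=d\ell\otimes d\Phi+d\Phi\otimes d\ell-d\Phi(\nabla\ell)\,g$, so that $\nabla^2\Phi-\Theta$ is the Hessian of $\Phi$ for the metric $\xi^2g$. From $\nabla e=2\xi^2\nabla\ell+\nu\nabla s$ and $\Delta\Phi=-(n-2)d\Phi(\nabla\ell)-\nu\Phi$, we compute
\begin{align*}
\langle\nabla^2\Phi,\Theta\rangle&=2\xi^2|\nabla\ell|^2+(n-2)|d\Phi(\nabla\ell)|^2+\tfrac32\nu\,\nabla s\cdot\nabla\ell,\\
|\Theta|^2&=2e|\nabla\ell|^2+(n-2)|d\Phi(\nabla\ell)|^2.
\end{align*}
We use $|\nabla^2\Phi|^2\geq2\langle\nabla^2\Phi,\Theta\rangle-|\Theta|^2$, together with $|d\Phi(\nabla\ell)|^2\leq e|\nabla\ell|^2$ and $\xi^2-e=U$. The sum of the first four terms on the right of \eqref{boch2} is then at least
$$nU|\nabla\ell|^2+3\nu\,\nabla s\cdot\nabla\ell+U''|\nabla s|^2.$$
This is nonnegative, because $9\nu^2=144b^2(1-s)^6$ while $4nUU''\geq48n\,b^2(1-s)^6$. Since $e\leq\xi^2$, we arrive at
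\begin{equation}\label{key}
\dv\big(\xi^{n-2}\mathcal A\nabla\ell\big)\geq s\mu^2\xi^{-n}-2\mu-r\xi^{n-2}.
\end{equation}

It remains to integrate. By \eqref{EL}, $\int_M\mu s=\int_M\rho e\leq V$. Where $s\leq\frac12$, we have $\nu\leq8U\leq8\xi^2$, that is, $\mu\leq8\xi^n$. Hence $\int_M\mu\leq10V$. Moreover $\int_Mr\xi^{n-2}\leq K^{2/n}V^{1-2/n}\leq V$, so that
$$\int_M(2\mu+r\xi^{n-2})\leq21V.$$
Integrating \eqref{key} gives $\int_Ms\mu^2\xi^{-n}\leq21V$. Considering again $s\leq\frac12$ and $s>\frac12$, we get $\int_M\mu^2\xi^{-n}\leq64V+42V$.Next, integrate \eqref{key} against $\eta(\ell)$, where $\eta'=\mathbf 1_J$ and $0\leq\eta\leq|J|$. As $\mathcal A\geq\mathrm{Id}$, this gives \eqref{flux}. Finally, H\"older's inequality and the choice of $a$ give $a^2\int_M\rho\leq\frac V2$, whence
$$V=\int_M\rho(e+U)=\int_M\mu\Big(s+\frac{1-s}4\Big)+a^2\int_M\rho\leq\int_M\mu+\frac V2.$$
This proves \eqref{mass}. \fin

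Let $p_t(x,z)$ be the heat kernel of $g$, and $P_t$ the heat semigroup. We write $p_t=(4\pi t)^{-n/2}e^{-f_t}$, and all space derivatives are taken with respect to $x$. The next lemma is the only place where $n\geq4$ is needed.

\begin{lem}\label{heat}
Let $n\geq4$. Let $0\leq w\leq1$ be measurable, with $m=\int_Mw>0$, and let $T>0$ satisfy $T^{n/2}K\leq m$. Then
\begin{align}
\iint|\nabla f_T|^2\,w(x)\,p_T(x,z)\,dx\,dz&\leq\frac{4n}T\,m,\label{fisher}\\
\iint(f_T)_+\,w(x)\,p_T(x,z)\,dx\,dz&\leq17n\,m.\label{entropy}
\end{align}
\end{lem}

\prf Set $y=\Delta f$ and $v=t(2\Delta f-|\nabla f|^2)+f-n$. The identities of Li--Yau \cite{LY2} and Ni \cite{Ni} for positive solutions of the heat equation are
\begin{align}
(\partial_t-\Delta)(py)&=-2p\big(|\nabla^2f|^2+\Ric(\nabla f,\nabla f)\big),\label{ly}\\
(\partial_t-\Delta)(pv)&=-2tp\Big(\Big|\nabla^2f-\frac g{2t}\Big|^2+\Ric(\nabla f,\nabla f)\Big).\label{ni}
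\end{align}
For the Euclidean heat kernel, $y=\frac n{2t}$ and $v=0$. On $M$, as $t\to0$ and uniformly in $x$, we have
\begin{equation}\label{short}
\int_Mp|y|\,dz=O(t^{-1}),\qquad\int_Mp|v|\,dz\to0.
\end{equation}
This follows from the short time expansion of $p_t$ near the diagonal, the Gaussian bounds, and the estimates $|\nabla^j\log p_t|\leq C_g\big(d(x,z)/t+t^{-1/2}\big)^j$ for $t\leq1$ and $j=1,2$ \cite{ST}.

For $0<t\leq T$, let $w_t=P_{T-t}w$. Then $0\leq w_t\leq1$ and $\int_Mw_t=m$. Denote by $\langle\,\cdot\,\rangle_t$ the mean for the probability measure $m^{-1}w_t(x)p_t(x,z)\,dx\,dz$. Since $n\geq4$,
$$\langle r^2\rangle_t^{\frac12}\leq\langle r^{\frac n2}\rangle_t^{\frac2n}\leq\Big(\frac Km\Big)^{\frac2n}\leq\frac1T.$$
Set $\alpha(t)=\langle y_+\rangle_t$ and $\beta(t)=\langle y_+^2\rangle_t^{1/2}\geq\alpha(t)$. We have $py=p|\nabla f|^2-\Delta p$ and $\int_M\Delta p\,dz=0$. Hence $\int_Mp|\nabla f|^2dz=\int_Mpy\,dz$ for every $x$. Consequently
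\begin{equation}\label{means}
\langle|\nabla f|^2\rangle_t\leq\alpha,\qquad\langle y_-\rangle_t\leq\alpha,\qquad\langle r|\nabla f|^2\rangle_t\leq\langle ry_+\rangle_t\leq\frac\beta T.
\end{equation}

We apply Kato's inequality $(\partial_t-\Delta)h_+\leq\mathbf 1_{\{h>0\}}(\partial_t-\Delta)h$ to $h=py$, and integrate against $w_t$, which solves the backward heat equation. By \eqref{ly}, \eqref{means} and $|\nabla^2f|^2\geq y^2/n$, we get $\alpha'\leq-\frac2n\beta^2+\frac2T\beta$. Thus
$$(t^2\alpha)'\leq4t\beta-\frac2nt^2\beta^2\leq4n-\frac1nt^2\beta^2.$$
With \eqref{short} and the Cauchy--Schwarz inequality, this gives
$$\alpha(T)\leq\frac{4n}T,\qquad\int_0^Tt\beta(t)\,dt\leq2nT.$$
The first bound proves \eqref{fisher}. Applying the same argument to $h=pv$, with \eqref{ni}, we obtain
$$\langle v_+\rangle_T\leq\frac2T\int_0^Tt\beta(t)\,dt\leq4n.$$
Since $f=v+n-2ty+t|\nabla f|^2$, \eqref{means} yields $\langle f_+\rangle_T\leq4n+n+3T\alpha(T)\leq17n$. \fin

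\medskip We can now prove Theorem \ref{main} for $k=1$. Let $\tilde g\in[g]$, normalized by $\lambda_1(\tilde g)=1$. As $g$ is arbitrary in its class, it suffices to show that $\Lambda=\Vol_{\tilde g}(M)\leq C_n(1+K)$. We may assume that $\Lambda\geq2K$. Take $\xi$, $\mu$ and $V$ from Lemma \ref{scale}, and set $\ell=\log\xi$.

For a constant $c>0$, replacing $(g,\xi,\mu)$ by $(c^2g,\xi/c,\mu/c^n)$ changes neither $K$, nor $V$, nor \eqref{mass}--\eqref{flux}. We can thus assume that $0$ is a median of $\ell$ for the measure $\mu\,dv_g$.

Let $L=1000$. Each of the functions $u=\min(\ell_\pm,L)/L$ vanishes on at least half of the mass of $\mu$, so that $\int_Mu^2\mu\leq2\min_c\int_M(u-c)^2\mu$. By \eqref{poinc}, \eqref{flux} and \eqref{mass},
$$\int_{\{|\ell|\geq L\}}\mu\leq\frac{84\,V}L,\qquad\int_{\{\mu>L\xi^n\}}\mu\leq\frac{106\,V}L.$$
Set
$$D=Le^{2nL},\quad\Omega=\{|\ell|<2L\},\quad\Omega'=\{|\ell|<L,\ \mu\leq L\xi^n\},\quad w=\frac\mu D\mathbf 1_{\Omega'},\quad m=\int_Mw.$$
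Then $0\leq w\leq\mathbf 1_\Omega$, we have $\xi^{n-2}\leq D$ on $\Omega$, and
\begin{equation}\label{sizes}
\frac V{4D}\leq m\leq|\Omega|\leq DV.
\end{equation}
Let $T=100nD^2$, which depends only on $n$. If $m<T^{n/2}K$, then $V\leq C_nK$ and we are done. Otherwise, Lemma \ref{heat} applies both to $w$ and to $\mathbf 1_\Omega$.

Let $\zeta=\min\big(1,(2-|\ell|/L)_+\big)$, and consider the test functions
$$u_z(x)=\zeta(x)\sqrt{p_T(x,z)},\qquad z\in M.$$
Since $\int_Mp_T(x,z)\,dz=1$, we have
$$\int_M|\nabla u_z|^2dz=|\nabla\zeta|^2+\frac{\zeta^2}4\int_M|\nabla f_T|^2p_T\,dz.$$
By \eqref{flux}, by \eqref{fisher} applied to $\mathbf 1_\Omega$, and by \eqref{sizes},
\begin{equation}\label{energy}
\iint\xi^{n-2}|\nabla u_z|^2\,dx\,dz\leq\frac{42\,V}L+\frac{nD^2V}T<\frac V{16}.
\end{equation}
Set $\psi(z)=\frac1m\int_M\sqrt{p_T(x,z)}\,w(x)\,dx$. As $Dw\leq\mu$ and $\zeta=1$ on $\Omega'$, \eqref{poinc} gives, for each $z$,
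$$D\Big(\int_Mp_T(x,z)w(x)\,dx-m\psi(z)^2\Big)\leq\int_M\xi^{n-2}|\nabla u_z|^2.$$
Integrating in $z$ and using \eqref{energy}, we get $Dm(1-\|\psi\|_2^2)\leq\frac V{16}$. By \eqref{sizes}, this means that
\begin{equation}\label{lower}
\|\psi\|_2^2\geq\frac34.
\end{equation}

On the other hand, let $\sigma=(4\pi T)^{-n/2}e^{-272n}$. Write $\psi=\psi_1+\psi_2$, where $\psi_1$ is the contribution of $\{p_T<\sigma\}=\{f_T>272n\}$ and $\psi_2$ is that of its complement. By Jensen's inequality and \eqref{entropy},
$$\|\psi_1\|_2^2\leq\frac1m\iint_{\{f_T>272n\}}w(x)p_T(x,z)\,dx\,dz\leq\frac1{16}.$$
Moreover $\psi_2\leq P_Tw/(m\sqrt\sigma)$ and $\|P_Tw\|_2^2\leq m$, so that $\|\psi_2\|_2^2\leq\frac1{m\sigma}$. Comparing with \eqref{lower}, we find $m\leq\frac4\sigma$. Hence $\Lambda\leq2V\leq32D/\sigma$, a number which depends only on $n$. Theorem \ref{main} is proved for $k=1$.

\medskip The general case follows from Theorem \ref{higher}, which we now prove. We shall cut $M$ into pieces separated by thin buffers, a device familiar in spectral partitioning (see for instance \cite{LOT}). Let $g$ be any metric of the class, and write $\Lambda_1=\Lambda_1(M,[g])$.

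\begin{lem}\label{cut}
For every measurable set $\Omega\subset M$ of volume $m>0$, there is a nonnegative $h\in W^{1,2}(M)$ such that
$$|\Omega\cap\{h>0\}|\leq\frac{2m}3,\qquad\int_\Omega|\nabla h|^2<2\Lambda_1m^{-\frac2n}\int_\Omega h^2.$$
\end{lem}

\prf Let $\xi=1$ on $\Omega$ and $\xi=\delta$ elsewhere, with $0<\delta<1$. Approximate $\xi$ almost everywhere by smooth functions with values in $[\delta,1]$, and take a weak limit of normalized first eigenfunctions. This shows that the first nonzero eigenvalue $\lambda$ of $\xi^2g$ satisfies $\lambda\leq\Lambda_1m^{-2/n}$.

Among the positive and negative parts of a corresponding eigenfunction, choose one, $h\not\equiv0$, such that $\{h>0\}$ has at most half of the volume of $\xi^2g$. Then
$$\int_M\xi^{n-2}|\nabla h|^2=\lambda\int_M\xi^nh^2.$$
For small $\delta$, we have $|\Omega\cap\{h>0\}|\leq\frac{2m}3$. In particular, $h$ vanishes on a set of volume at least $\frac m3$, and the Poincar\'e inequality of $g$ gives
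$$\delta^n\int_Mh^2\leq C(g,m)\,\delta^n\int_M|\nabla h|^2\leq C(g,m)\,\delta^2\lambda\int_M\xi^nh^2.$$
Hence $\int_\Omega h^2>\frac12\int_M\xi^nh^2$ for small $\delta$, and the lemma follows. \fin

Set
$$m_0=\frac{|M|}{3(k+1)},\qquad c_n=\frac14\Big(\Big(\frac32\Big)^{\frac1n}-1\Big),\qquad\theta=\frac{512}{c_n^2}\,\Lambda_1m_0^{-\frac2n}.$$
Let $\gamma(m)=\frac14\big(1-(m_0/m)^{1/n}\big)_+$, with $\gamma(0)=0$. This function is nondecreasing, it vanishes for $m\leq m_0$, and
\begin{equation}\label{gain}
\gamma(m)-\gamma\Big(\frac{2m}3\Big)=c_n\Big(\frac{m_0}m\Big)^{\frac1n}\quad\text{for }m\geq\frac{3m_0}2.
\end{equation}
Consider finite families of functions $\varphi_i\in W^{1,2}(M)$ such that $0\leq\varphi_i\leq1$ and $\varphi_i\varphi_j=0$ for $i\neq j$. With $m_i=|\{\varphi_i>0\}|$, define
$$\mathcal P=\sum_i\int_M|\nabla\varphi_i|^2+\theta\sum_im_i\gamma(m_i)+\theta\,\Big|\Big\{\sum_i\varphi_i<1\Big\}\Big|.$$
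If a family has more than $6(k+1)$ members, two of them satisfy $m_i+m_j\leq m_0$, and replacing them by their sum does not change $\mathcal P$. We may therefore restrict to families of $6(k+1)$ functions, some of which may be zero. By Rellich's theorem and Fatou's lemma, $\mathcal P$ has a minimizer $(\varphi_i)$. Comparison with the single function $1$ gives
\begin{equation}\label{budget}
\mathcal P\leq\frac{\theta|M|}4.
\end{equation}

We claim that $m_i<\frac{3m_0}2$ for every $i$. Suppose on the contrary that $m=m_1\geq\frac{3m_0}2$. Apply Lemma \ref{cut} to $\Omega=\{\varphi_1>0\}$, and set $\varepsilon=\frac{c_n}{16}(m_0/m)^{1/n}\leq1$. For $\tau>0$, replace $\varphi_1$ by the two functions
$$\varphi^\pm=\min\Big(\varphi_1,\frac1\varepsilon\Big(\log\frac h\tau\Big)_\pm\Big),$$
which are positive exactly on $\Omega\cap\{h>\tau\}$ and on $\Omega\cap\{h<\tau\}$, respectively. The first of these sets has volume at most $\frac{2m}3$. By \eqref{gain}, the second term of $\mathcal P$ decreases by at least $16\varepsilon\theta\,|\Omega\cap\{h>\tau\}|$. The other two terms can increase only on the part of $\Omega$ where $|\log(h/\tau)|<\varepsilon$. By minimality,
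$$16\varepsilon\theta\,|\Omega\cap\{h>\tau\}|\leq\int_{\Omega\cap\{e^{-\varepsilon}h<\tau<e^\varepsilon h\}}\Big(\theta+\frac{|\nabla h|^2}{\varepsilon^2h^2}\Big).$$
We integrate against $2\tau\,d\tau$ and use $e^{2\varepsilon}-e^{-2\varepsilon}\leq8\varepsilon$. This gives
$$\theta\int_\Omega h^2\leq\frac1{\varepsilon^2}\int_\Omega|\nabla h|^2<\frac{2\Lambda_1m^{-\frac2n}}{\varepsilon^2}\int_\Omega h^2=\theta\int_\Omega h^2,$$
a contradiction. The claim is proved.

By \eqref{budget}, $\sum_i\int_M\varphi_i^2\geq\frac34|M|$, and the functions with $\int_M|\nabla\varphi_i|^2>\theta\int_M\varphi_i^2$ contribute at most $\frac14|M|$ to this sum. The remaining ones contribute at least $\frac12|M|$, and each of them less than $\frac{3m_0}2$. So there are at least $k+1$ nonzero functions, positive on disjoint sets, whose Rayleigh quotients are at most $\theta$. By the min-max principle,
$$\lambda_k(M,g)\,|M|^{\frac2n}\leq\frac{512}{c_n^2}\big(3(k+1)\big)^{\frac2n}\Lambda_1(M,[g]).$$
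This proves Theorem \ref{higher}, and with it Theorem \ref{main}.

\end{document}
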